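# Heat trace for curved generalized Laplacians with anisotropic scaling: the non-projectable case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the heat trace of anisotropic generalized Laplacians on a closed foliated space-time with arbitrary lapse, shift and spatial metric. For any dimension and any polynomial dispersion relation, the terms with up to four spatial derivatives, or with two time derivatives, are obtained exactly in the proper time, as Fox-Wright functions or their multiple-series analogues. For $z=3$ in $3+1$ dimensions we also obtain the fully non-linear six-derivative term. This determines every term of the scalar spectral action that survives at large cut-off, including the whole one-loop logarithmic divergence on a non-projectable background.

## 1. Introduction

Mamiya and Pinzul [1] expressed the heat kernel of flat anisotropic Laplacians through Fox-Wright functions. They intended this as a first step towards the curved case and towards deriving Hořava-Lifshitz (HL) gravity [2] from the spectral action principle [3]. Work on the curved case falls into three groups.

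1) For projectable geometries, where the lapse is constant on each leaf, the small-time coefficients are well understood [4, 5, 6]. The infrared spectral action of a first-order generalized Dirac operator was found in [7].

2) For a general lapse, the logarithmic coefficient is known for $z=2$ in $2+1$ dimensions [8, 9].

3) For a general lapse and $z=3$ in $3+1$ dimensions, only partial results are known to us. Two-point functions of a Weyl-invariant scalar were studied in [10]. D'Odorico, Goossens and Saueressig [5] gave a value for the two-derivative term $a_ia^i$. They left open the terms with four and six derivatives of the lapse, which the non-projectable theory [11] requires.

We determine these terms, including all non-linear ones. Theorem 1 gives the six-derivative term. Theorem 2 extends the exact proper-time dependence of [1] to curved space, through four spatial derivatives. Theorem 3 combines them into the spectral action. We also correct the $a_ia^i$ coefficient of [5]. Our results concern the trace of a scalar operator; we do not compute the curved off-diagonal kernel.

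Several tools are borrowed. The reduction to a spatial square root was used for projectable HL gravity in [12]. The invariance argument in Step 1 below is that of Branson and Ørsted [13]. The metric $N^{-2/3}g$ appears in [10]. The flat expansion in the Appendix is of Wigner-Kirkwood type [14]. The new element is a factorization that reduces the six-derivative problem to variations of known heat coefficients of a second-order operator.

Section 2 treats the UV operator, and Section 3 the UV/IR interpolating one. Section 4 concludes. The Appendix contains auxiliary propositions and the final tensor reduction.

## 2. Anisotropic curved Laplacian. UV case

Consider a closed Euclidean space-time foliated by compact $d$-dimensional leaves, with lapse $N$, shift $N^i$ and spatial metric $g_{ij}$. Put $D_t=N^{-1}(\partial_t-\mathcal L_{\vec N})$, $K_{ij}=\frac12D_tg_{ij}$ and $a_i=\nabla_i\ln N$. Curvatures are those of the leaves. We study
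$$
\mathfrak L=(D_t+K)D_t-P(\Delta),\qquad \Delta=-N^{-1}\nabla^iN\nabla_i+V,\qquad Z(\tau)=\mathrm{Tr}\,e^{\tau\mathfrak L}.\tag{1}
$$
Here $P$ is a real monic polynomial of degree $z$. The function $V$ is arbitrary and counts as two spatial derivatives, as does a non-minimal coupling $\xi R$. For $V=0$, (1) contains the operators of [1] and [5]. Define
$$
A=N^{1/2}\Delta N^{-1/2}=-\nabla^2+U,\qquad U=V+\tfrac12\nabla\!\cdot\! a+\tfrac14a^2,\qquad E=\tfrac16R-U .
$$
The ordinary heat coefficients $e_1=E$, $e_2$, $e_3$ of such an operator are recalled in the Appendix. The sign $\simeq$ means equality up to integration by parts.

We use the following standard consequences of the symbol calculus [6, 9, 15].

- $Z\sim\sum Z_{k,m}$, where $Z_{k,m}$ is the integral of a universal local invariant with $k$ spatial and $m$ time derivatives. It vanishes unless $k$ and $m$ are even.
- At fixed $\tau$, the series is asymptotic for slowly varying backgrounds.
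- It is also asymptotic as $\tau\to0$, with $Z_{k,m}=O(\tau^{(k+zm-d-z)/2z})$ and no logarithms. The same holds for traces smeared with a function, and for $f\mathfrak Lf$ with $f>0$.

By locality, $Z_{k,0}$ can be computed leaf by leaf from static backgrounds without shift.

In this section $d=3$ and $P(\lambda)=\lambda^3$. The $\tau^0$ term of $Z$ is $Z_{6,0}+Z_{0,2}$. We compute $Z_{6,0}$ here and $Z_{0,2}$ in Section 3.

**Step 1: reduction to a leaf.** On a static background, $-\mathfrak L$ is equivalent to $D=-N^{-2}\partial_t^2+A^3$. For $D_\epsilon=N^\epsilon DN^\epsilon$ we have
$$
\partial_\epsilon\mathrm{Tr}\,e^{-\tau D_\epsilon}=2\tau\partial_\tau\mathrm{Tr}\big(\ln N\,e^{-\tau D_\epsilon}\big).
$$
The right side has no $\tau^0$ term, so we may set $\epsilon=1$. Then $D_1=-\partial_t^2+H$ with $H=NA^3N$, and the trace per unit time is $(4\pi\tau)^{-1/2}\mathrm{Tr}\,e^{-\tau H}$.

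Let res denote $2\pi^2$ times the Wodzicki residue [16]. It is a trace. On an operator of order $-3$, it is the integral over the leaf of the principal symbol averaged over the unit sphere. For positive elliptic $B$ it satisfies
$$\mathrm{res}\,\mathcal O=2\pi^2\,\mathrm{ord}(B)\,\mathrm{Res}_{\sigma=0}\mathrm{Tr}(\mathcal OB^{-\sigma}).$$
Finitely many non-positive eigenvalues can be shifted without changing any residue. By the Mellin transform, the $\tau^{1/2}$ coefficient of $\mathrm{Tr}\,e^{-\tau H}$ is $\Gamma(-\frac12)\,\mathrm{res}\,H^{1/2}/12\pi^2$. Hence
$$
Z_{6,0}=-\frac1{12\pi^2}\int dt\ \mathrm{res}\,H^{1/2}.\tag{2}
$$

**Step 2: factorization.** Set
$$
\hat g=N^{-2/3}g,\qquad \phi=\tfrac23\ln N,\qquad \hat E=\tfrac1{24}\hat R+N^{2/3}\big(E-\tfrac1{24}R\big).\tag{3}
$$
Conformal covariance of $-\nabla^2+R/8$ gives
$$L:=N^{5/6}AN^{-1/6}=-\hat\nabla^2+W,\qquad W=\hat R/6-\hat E.$$
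Therefore $N^{1/2}HN^{-1/2}=(e^\phi Le^{-\phi})\,L\,(e^{-\phi}Le^{\phi})$, and we call this operator $H$ from now on.

*In the rest of this section, all geometry refers to $\hat g$ and $\hat E$, and we drop the hats.* Write
$$
v_i=\nabla_i\phi,\quad \phi_{ij}=\nabla_iv_j,\quad \theta=\nabla^2\phi,\quad b=v^2,\quad w_i=\phi_{ij}v^j,\quad \eta=v\!\cdot\! w,\quad \chi=\phi_{ij}\phi^{ij},
$$
together with $R(x,y)=R_{ij}x^iy^j$ and $M_{ij}=R_{ikjl}v^kv^l$.

Let $X=[\phi,L]=2v\cdot\nabla+\theta$ and $C=[X,L]$. Then $e^{\pm\phi}Le^{\mp\phi}=L-b\pm X$. Multiplying out gives $H=L^3+Q$, where
$$
Q=\tfrac12\{S,L\}+Q',\qquad S=-\{b,L\}+2C-X^2,
$$
$$
Q'=-\tfrac12[L,[L,b]]+\tfrac12[X,C]+bLb+(bLX-XLb).\tag{4}
$$

Both $S$ and $Q'$ are symmetric and of second order. Denote $-\nabla_io^{ij}\nabla_j+o_0$ by $(o^{ij},o_0)$, and let $o=g_{ij}o^{ij}$. Direct calculation gives
$$
\{b,L\}=(2bg^{ij},\,2bW-\nabla^2b),\qquad -X^2=(4v^iv^j,\ \theta^2-2\nabla\!\cdot\!(\theta v)),
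$$
$$
[X,(o^{ij},o_0)]=\big(2\mathcal L_vo^{ij},\ 2v\!\cdot\!\nabla o_0+\nabla_i(o^{ij}\nabla_j\theta)\big).
$$
In particular $C=(-4\phi^{ij},\,2v\cdot\nabla W+\nabla^2\theta)$, and $[L,[L,b]]$ is $C$ with $\phi$ replaced by $b$. The leading coefficients of the first two terms of $Q'$ are $2\nabla_i\nabla_jb$ and $-2\nabla_i\nabla_jb+12\phi_{ik}\phi^k{}_j+4M_{ij}$. We obtain $S=(s^{ij},s_0)$ and $Q'=(q^{ij},q_0)$ with
$$
\begin{aligned}
s_{ij}&=-8\phi_{ij}+4v_iv_j-2bg_{ij},\\
s_0&=-2bW+4v\!\cdot\!\nabla W+\nabla^2b+2\nabla^2\theta-\theta^2-2v\!\cdot\!\nabla\theta,\\
q_{ij}&=12\phi_{ik}\phi^k{}_j+4M_{ij}+4b\phi_{ij}-4(v_iw_j+w_iv_j)+(b^2-4\eta)g_{ij},\\
q_0&\simeq W\big[\nabla^2b+2\nabla\!\cdot\!(\theta v)+2b\theta+b^2\big]+(\nabla\theta)^2+4w^2-2\theta\nabla^2b .
\end{aligned}\tag{5}
$$
Only the integral of $q_0$ will be needed.

**Step 3: expansion of the square root.** The operator $Q$ has order four. In the resolvent expansion of $(L^3+Q)^{1/2}$, the term with $j$ factors of $Q$ therefore has order $3-2j$. Only $j\le3$ contributes to the residue.

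For $j=0$, Proposition 1 gives $\frac38\int e_3$.

For $j=1$ we need $\frac12\mathrm{res}(SL^{-1/2})+\frac12\mathrm{res}(Q'L^{-3/2})$. The commutator $C$ drops out because res is a trace. Proposition 1 gives the density
$$
\mathcal A_1=\tfrac34be_2+\beta_{ij}v^iv^j+\tfrac14E\big[\theta^2-2\nabla\!\cdot\!(\theta v)+q\big]-\tfrac1{12}R^{ij}q_{ij}+\tfrac12q_0 .
$$

For $j=2$, use an eigenbasis of $L$. Put $\bar\lambda=(\lambda_1+\lambda_2)/2$, $\delta=\lambda_1-\lambda_2$ and $\kappa=\delta/2\bar\lambda$. Second-order perturbation theory weights $|Q_{12}|^2=|\bar\lambda S_{12}+Q'_{12}|^2$ by
$$
-\frac1{4(\lambda_1\lambda_2)^{3/2}(\lambda_1^{3/2}+\lambda_2^{3/2})}=-\frac18\bar\lambda^{-9/2}\Big(1+\frac98\kappa^2+O(\kappa^4)\Big).\tag{6}
$$
Each factor $\delta$ stands for a commutator with $L$. Such Taylor expansions are obtained by iterating
$$[(\zeta-L)^{-1},\mathcal O]=(\zeta-L)^{-1}[L,\mathcal O](\zeta-L)^{-1}$$
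in the resolvent series. Each iteration lowers the order by one and adds one derivative. Thus the $O(\kappa^4)$ terms have no residue, and neither has the $Q'Q'$ term.

Now compare with the $\epsilon^2$ coefficient of $\mathrm{res}(L+\epsilon S)^{-1/2}$. It weights $|S_{12}|^2$ by $\frac38\bar\lambda^{-5/2}(1+\frac{35}{24}\kappa^2+\dots)$. The $SS$ part of (6) is therefore
$$
-\tfrac13[\epsilon^2]\,\mathrm{res}(L+\epsilon S)^{-1/2}+\tfrac1{96}\mathrm{res}\big([L,S]^\dagger[L,S]L^{-9/2}\big).
$$
The first term is given by Proposition 2. To write the second, define
$$
I_1=\nabla_ks_{ij}\nabla^ks^{ij},\quad I_2=\nabla_ks_{ij}\nabla^is^{kj},\quad I_3=\nabla_is^{ij}\nabla_js,\quad I_4=(\nabla s)^2,\quad I_5=(\nabla_is^{ij})^2 .
$$
The operator in the second term has order $-3$, and the symbol of $[L,S]$ has modulus $2|p^kp^ip^j\nabla_ks_{ij}|$. Averaging over the sphere gives $(2I_1+4I_2+4I_3+I_4+4I_5)/2520$. The $SS$ density is thus
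$$
\mathcal A_2=\tfrac{13}{3360}(2I_1+4I_3+I_4)-\tfrac{31}{2520}I_2+\tfrac1{630}I_5+\tfrac1{72}sR^{ij}s_{ij}-\tfrac1{48}E(s^2+2s_{ij}s^{ij})-\tfrac1{12}ss_0 .
$$

The $SQ'$ term is $-\frac14\mathrm{res}(SQ'L^{-7/2})$, and the $j=3$ term is $\frac1{16}\mathrm{res}(S^3L^{-9/2})$. Both operators have order $-3$, so sphere averages give
$$
\mathcal A_3=-\tfrac1{60}(sq+2s_{ij}q^{ij}),\qquad 
\mathcal A_4=\tfrac1{1680}\big(s^3+6s\,s_{ij}s^{ij}+8s^i{}_js^j{}_ks^k{}_i\big).
$$

Hence $\mathrm{res}\,H^{1/2}=\int(\frac38e_3+\mathcal A_1+\dots+\mathcal A_4)$. Proposition 4 inserts (5) and simplifies the sum. Together with (2), this proves the following.

**Theorem 1.** *For $d=3$, $P(\lambda)=\lambda^3$ and arbitrary $N,N^i,g_{ij},V$,*
$$Z_{6,0}=-\frac1{12\pi^2}\int dt\,d^3x\sqrt{\hat g}\,\mathcal A,$$
*where, in terms of the data (3),*
$$
\begin{aligned}
\mathcal A={}&\tfrac38e_3+\tfrac38bE^2+\tfrac14E\big[\theta^2-\chi+3v\!\cdot\!\nabla\theta+R(v,v)-4\eta\big]\\
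&+\tfrac1{1680}\big[360(\nabla\theta)^2+456R(v,\nabla\theta)-264R^{ij}\phi_{ik}\phi^k{}_j+R(44\theta^2+58\chi+102v\!\cdot\!\nabla\theta)\\
&\qquad\quad+24|R_{ij}v^j|^2+230R\,R(v,v)+b(237R_{ij}R^{ij}-115R^2)\big]\\
&+\tfrac1{105}\big[-17\theta^3+18\theta\chi+42\theta R(v,v)-60R(v,w)+16R\eta\big]\\
&+\tfrac3{70}\big[-9b\theta^2-24\theta\eta+23w^2+6bR(v,v)\big]+\tfrac1{10}b^2\theta+\tfrac4{105}b^3 .
\end{aligned}\tag{7}
$$

We examine three special cases.

1) **Projectable geometry.** Here $v=0$ and only $\frac38e_3$ remains, in agreement with [5].

2) **Quadratic terms.** Take $V=0$. To first order, $\hat R_{ij}=R_{ij}+\frac12(\phi_{ij}+\theta g_{ij})$ and $W=\theta=\frac23\nabla\cdot a$. In terms of the *original* metric, the quadratic part of (7) is
$$
-\tfrac1{896}(\nabla R)^2-\tfrac1{2240}(\nabla_kR_{ij})^2+\tfrac{11}{2240}\nabla R\cdot\nabla(\nabla\!\cdot\! a)+\tfrac{101}{1120}|\nabla(\nabla\!\cdot\! a)|^2 .
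$$
The last two terms are the marginal lapse couplings left open in [5].

3) **A non-linear check.** For flat original leaves and $U=0$, $H$ is the conformally covariant sixth-order operator [17] of $\hat g$. So (7) must reduce to a curvature invariant of $\hat g$ alone.

Let $\Pi_{ij}=R_{ij}-\frac14Rg_{ij}$, with trace $J$. In this case $\phi_{ij}=2\Pi_{ij}+\frac12v_iv_j-\frac14bg_{ij}$ and $E=J/6$. Substitution gives
$$
1680\big(\mathcal A-\tfrac38e_3\big)=1440(\nabla J)^2-10864\,\mathrm{tr}\,\Pi^3+17664J\,\mathrm{tr}\,\Pi^2-8772J^3+\nabla\!\cdot\! Y,
$$
$$
Y=\big[3790J^2-5432J\Pi+4904\Pi^2-2452\,\mathrm{tr}\,\Pi^2-593Jb+413b\Pi+\tfrac{505}2b^2\big]v .
$$
All dependence on $v$ is in the divergence, as required.

On the unit sphere $S^3$, the remaining invariant equals $-8415/1024$ once $\frac38e_3$ is restored. There the operator has eigenvalues $(j^2-\frac14)(j^2-\frac94)(j^2-\frac{25}4)$ with multiplicity $j^2$. Its residue density is the coefficient of $1/j$ in $j^2$ times the square root of the eigenvalue. That coefficient is also $-8415/1024$.

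## 3. Anisotropic curved Laplacian. UV/IR interpolating case

We return to the original metric, with arbitrary $d$ and $P$. Put $n=d/2$ and $G=\tau P$, and define
$$
\langle F\rangle_k=\frac1{\Gamma(n+k)}\int_0^\infty d\lambda\,\lambda^{n+k-1}F(\lambda)e^{-G(\lambda)}\qquad(k\ge0).
$$
Integration by parts gives $\langle F'\rangle_k=\langle G'F\rangle_k-\langle F\rangle_{k-1}$. This extends the definition to $\langle1\rangle_{-1}=\langle G'\rangle_0$ and $\langle1\rangle_{-2}=\langle G'^2-G''\rangle_0$.

The derivative expansion of $\mathrm{Tr}(\mathcal OF(A)e^{-G(A)})$ follows from that of $\mathrm{Tr}(\mathcal Oe^{-tA})$ by the usual replacement $t^{-n-k}\to\langle F\rangle_k$ (see [4]). We abbreviate
$$
m_1=\langle G'^3\rangle_1,\qquad m_2=\langle G'^2G''\rangle_2,\qquad m_3=\langle G''^2\rangle_2 .
$$

**Spatial terms.** On a static background, the trace per unit time is $\int\frac{d\omega}{2\pi}\mathrm{Tr}\,e^{-G(A)-u}$ with $u=\tau\omega^2/N^2$. For any function $u$, integration by parts brings the terms of $\mathrm{Tr}\,e^{-G(A)-u}$ with at most four derivatives to the form
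$$
\begin{aligned}
(4\pi)^{-n}\!\int\!\sqrt g\,e^{-u}\big[&\langle1\rangle_0+\langle1\rangle_{-1}E+\langle1\rangle_{-2}e_2+(c_0+c_1E+c_2R)|\nabla u|^2\\
&+c_3R(\nabla u,\nabla u)+c_4(\nabla^2u)^2+c_5|\nabla u|^2\nabla^2u+c_6|\nabla u|^4\big].
\end{aligned}\tag{8}
$$
The first three terms are fixed by the part linear in $u$, which is $-\mathrm{Tr}(ue^{-G(A)})$.

At second order in $u$, those three terms account for $\frac12\mathrm{Tr}(u^2e^{-G(A)})$. The remainder weights $|u_{12}|^2$ by
$$
\frac{e^{-G_2}-e^{-G_1}}{2(G_1-G_2)}-\frac{e^{-G_1}+e^{-G_2}}4=\frac{\delta^2}2\big(f(\lambda_1)+f(\lambda_2)\big)+\delta^4h(\bar\lambda)+O(\delta^6).
$$
Here $G_i=G(\lambda_i)$, $f=-G'^2e^{-G}/24$, and the form of $h$ is not needed.

The first term is $\mathrm{Tr}([u,A]^\dagger[u,A]f(A))$. By (A1), it contributes
$$
-\tfrac1{12}\langle G'^2\rangle_1|\nabla u|^2-\tfrac1{24}\langle G'^2\rangle_0\big[2E|\nabla u|^2+(\nabla^2u)^2-\tfrac23R(\nabla u,\nabla u)\big].
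$$
The second involves only the principal symbol of $[A,[A,u]]$. It is therefore a multiple of
$$(\nabla^2u)^2+2|\nabla\nabla u|^2\simeq3(\nabla^2u)^2-2R(\nabla u,\nabla u).$$
It follows that
$$
c_0=-\tfrac1{12}\langle G'^2\rangle_1,\qquad c_1=-\tfrac1{12}\langle G'^2\rangle_0,\qquad c_2=0,\qquad c_3=-\tfrac23c_4 .
$$
The constants $c_4,c_5,c_6$ are already visible in flat space, and Proposition 3 gives them.

It remains to integrate over $\omega$. We have $\nabla u=-2ua$ and $\nabla^2u=2u(2a^2-\nabla\cdot a)$. The Gaussian averages of $u^2,u^3,u^4$ are $\frac34,\frac{15}8,\frac{105}{16}$. So the integral produces a factor $N(4\pi\tau)^{-1/2}$ and the replacements
$$
\nabla_iu\nabla_ju\to3a_ia_j,\qquad(\nabla^2u)^2\to3(2a^2-\nabla\!\cdot\! a)^2,
$$
$$
|\nabla u|^2\nabla^2u\to15a^2(2a^2-\nabla\!\cdot\! a),\qquad|\nabla u|^4\to105a^4 .
$$

**Kinetic terms.** Since $D_tK\simeq-K^2$, only $K^2$ and $K_{ij}K^{ij}$ occur. Their coefficients are fixed by a flat torus with metric $g_{ij}(t)$ and $N=1$. At fixed spatial momentum, $-\mathfrak L$ is equivalent to
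$$-\partial_t^2+P(p^2)+\tfrac12\dot K+\tfrac14K^2.$$
By (A3) in one dimension, the relative correction to its trace is $-\tau(\frac12\dot K+\frac14K^2)-\frac{\tau^3}{12}\dot P^2$. Here $\dot P=-2P'K^{ij}p_ip_j$. Integrating over $p$ completes the proof of the next theorem.

**Theorem 2.** *For every $d$, $P$ and $\tau>0$,*
$$Z_{k,m}=(4\pi)^{-(d+1)/2}\tau^{-1/2}\int dt\,d^dx\,N\sqrt g\ \mathcal Z_{k,m},$$
*where*
$$
\begin{aligned}
\mathcal Z_{0,0}&=\langle1\rangle_0,\qquad \mathcal Z_{2,0}=\langle1\rangle_{-1}E-\tfrac14\langle G'^2\rangle_1a^2,\\
\mathcal Z_{0,2}&=\tfrac\tau4\langle1\rangle_0K^2-\tfrac\tau{12}\langle G'^2\rangle_2(K^2+2K_{ij}K^{ij}),\\
\mathcal Z_{4,0}&=\langle1\rangle_{-2}e_2-\tfrac14\langle G'^2\rangle_0Ea^2+\frac{m_1-2m_2+5m_3}{120}\big[3(\nabla\!\cdot\! a)^2-2R(a,a)\big]\\
&\quad+\frac{-2m_1-6m_2+15m_3}{120}\,a^2\nabla\!\cdot\! a+\frac{3m_1-31m_2+60m_3}{480}\,a^4 .
\end{aligned}\tag{9}
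$$

Every coefficient is a finite combination of integrals $\int_0^\infty\lambda^{r-1}e^{-\tau P}d\lambda$. For $P=\lambda^z+\gamma\lambda^k$ with $0<k<z$, expansion in $\gamma$ gives
$$
\int_0^\infty\lambda^{r-1}e^{-\tau P}d\lambda=\frac{\tau^{-r/z}}z\,{}_1\Psi_0\Big[\Big(\frac rz,\frac kz\Big);-\gamma\tau^{1-k/z}\Big],
$$
where ${}_1\Psi_0[(\alpha,\alpha');x]=\sum_j\Gamma(\alpha+\alpha'j)x^j/j!$. A general $P$ gives the corresponding convergent multiple series.

1) **Flat space.** Only $\mathcal Z_{0,0}$ remains, and it reproduces the return probability of [1].

2) **$P=\lambda$.** For flat leaves and $V=0$,
$$\mathcal Z_{4,0}\simeq\tau^{2-n}\big[\tfrac1{15}(\nabla\!\cdot\! a)^2+\tfrac{13}{120}a^2\nabla\!\cdot\! a+\tfrac7{120}a^4\big].$$
The bracket is the ordinary coefficient $e_2$ of the metric $N^2dt^2+dx^2$, up to a divergence.

3) **$V=0$.** Then $\mathcal Z_{2,0}\simeq\frac16\langle G'\rangle_0R-\frac14\langle G''\rangle_1a^2$. For $P=\lambda^z$, the $R$ term and the kinetic terms agree with [5]. The coefficient of $a^2$ is
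$$
-\frac12\,\frac{z-1}{d}\,\frac{\Gamma\big(1+\frac{d-2}{2z}\big)}{\Gamma(d/2)}\,\tau^{-(d-2)/2z}.
$$
Equation (3.10) of [5] has $13/6$ in place of $1/2$. Our $a^2$ term is checked independently below.

### 3.1 Spectral action

Let $d=3$ and $P=\lambda^3+\gamma_2\lambda^2+\gamma_1\lambda+\gamma_0$. Only $Z_{0,0},Z_{2,0},Z_{4,0},Z_{6,0},Z_{0,2}$ can survive as $\tau\to0$. In the last two, the $\gamma$'s enter only at order $\tau^{1/3}$. For the first three, we expand (9) in the $\gamma$'s and evaluate Gamma integrals. For instance,
$$
(m_1,m_2,m_3)=\frac{\Gamma(5/6)}{3\sqrt\pi}(55,44,16)\,\tau^{1/6}-\gamma_2\big(\tfrac92,6,\tfrac83\big)\tau^{1/2}+\dots
$$
This yields the following result, in which $\int$ means $\int dt\,d^3x\,N\sqrt g$ and $\Sigma=3(\nabla\cdot a)^2-2R(a,a)$.

**Theorem 3.** *As $\tau\to0$,*
$$Z=B_0\tau^{-1}+B_1\tau^{-2/3}+B_2\tau^{-1/3}+B_3+O(\tau^{1/3}),$$
*with*
$$
\begin{aligned}
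B_0&=\frac1{24\pi^2}\int1,\qquad B_1=\frac{\Gamma(7/6)}{16\pi^{5/2}}\int\big[2E-\tfrac76a^2-\tfrac23\gamma_2\big],\\
B_2&=\frac{\Gamma(5/6)}{16\pi^{5/2}}\int\Big[e_2-\tfrac54Ea^2+\tfrac{47}{360}\Sigma-\tfrac{67}{180}a^2\nabla\!\cdot\! a-\tfrac{239}{1440}a^4\\
&\qquad\qquad\qquad+\gamma_2\big(\tfrac5{12}a^2-\tfrac13E\big)-\tfrac23\gamma_1+\tfrac5{18}\gamma_2^2\Big],\\
B_3&=-\frac1{12\pi^2}\int dt\,d^3x\sqrt{\hat g}\,\mathcal A-\frac1{80\pi^2}\int\big(K_{ij}K^{ij}-\tfrac13K^2\big)\\
&\quad+\frac1{16\pi^2}\int\Big[\gamma_2\big(\tfrac16e_2+\tfrac18Ea^2-\tfrac7{144}\Sigma+\tfrac1{24}a^2\nabla\!\cdot\! a+\tfrac5{192}a^4\big)+\gamma_1\big(\tfrac5{12}a^2-\tfrac13E\big)\\
&\qquad\qquad\qquad+\gamma_2^2\big(\tfrac1{12}E-\tfrac{23}{144}a^2\big)-\tfrac23\gamma_0+\tfrac13\gamma_1\gamma_2-\tfrac1{12}\gamma_2^3\Big].
\end{aligned}
$$
*Here $\mathcal A$ is given by (7) in terms of the data (3). All other quantities refer to $g$.*

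The coefficient $B_3$ governs the logarithmic divergence of the one-loop action. Take a cut-off function $f(x)=\int e^{-\tau x}d\mu(\tau)$, with $\mu$ a finite measure of compact support in $(0,\infty)$. The spectral action is then
$$
\mathrm{Tr}f(-\mathfrak L/\Lambda^6)=\sum_{j=0}^2\frac{\Lambda^{6-2j}B_j}{\Gamma(1-j/3)}\int_0^\infty f(x)\,x^{-j/3}dx+f(0)B_3+O(\Lambda^{-2}).
$$

Theorems 1 and 2 were derived by different methods, and they can be tested against each other. The choice $P=(\lambda+c)^3$ is equivalent to $P=\lambda^3$ with $\hat E\to\hat E-ce^\phi$. At order $c^2$, Theorem 1 gives
$$
-\frac{c^2}{32\pi^2}\int dt\,d^3x\sqrt{\hat g}\,e^{2\phi}\big(\tfrac12\hat E+\tfrac{11}{12}b\big)=-\frac{c^2}{64\pi^2}\int\big(E+\tfrac34a^2\big),
$$
where we used $\hat R=N^{2/3}(R+\frac43\nabla\cdot a-\frac29a^2)$. Setting $\gamma_2=3c$ and $\gamma_1=3c^2$ in the terms of $B_3$ that come from Theorem 2 gives the same result. This tests the $a^2$ term of (9).

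### 3.2 UV/IR behaviour

Take $V=0$. The two-derivative part of (9) is proportional to the HL Lagrangian $K_{ij}K^{ij}-\lambda_{\rm HL}K^2-\xi R-\alpha a^2$, with
$$
\lambda_{\rm HL}=1-\frac32\frac{\langle G''\rangle_2}{\langle G'^2\rangle_2},\qquad \frac\alpha\xi=-\frac32\frac{\langle G''\rangle_1}{\langle G'\rangle_0}.
$$

Let $d=3$ and $P=\lambda^3+\gamma\lambda$ with $\gamma>0$. The limits follow by rescaling $\lambda$ and using dominated convergence.

a) **UV.** As $\gamma\tau^{2/3}\to0$, $(\lambda_{\rm HL},\alpha/\xi)\to(\frac13,-2)$.

b) **IR.** As $\gamma\tau^{2/3}\to\infty$, $(\lambda_{\rm HL},\alpha/\xi)\to(1,0)$, the values of general relativity.

For any increasing convex $P$ with $z>1$, these formulas give $\lambda_{\rm HL}<1$ and $\alpha/\xi<0$ at every $\tau$. The two-derivative part of such a heat trace therefore never has the positive $\alpha/\xi$ needed in [11].

## 4. Conclusions

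We have carried the flat-space programme of [1] to arbitrary foliated geometries, at the level of the heat trace. For the scalar operator (1) with $z=3$ in $3+1$ dimensions, all relevant and marginal terms of the spectral action are now explicit, with no projectability assumption. The factorization (4) is what makes the calculation finite and short: it needs only the known coefficient $e_3$, a first variation of $e_2$, and a second variation of the Einstein-Hilbert action.

Generalized Dirac operators, the most general sixth-order potential, and the total derivatives in the local anomaly are not covered here. They are the natural next problems.

## Appendix

We first recall the heat coefficients of $L=-\nabla^2+W$, with $E=R/6-W$ [18]:
$$
e_2=\tfrac12E^2+\tfrac16\nabla^2E+\tfrac1{180}\big(R_{ijkl}R^{ijkl}-R_{ij}R^{ij}+\nabla^2R\big).
$$
In three dimensions (compare Table 1 of [5]),
$$
\begin{aligned}
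e_3\simeq{}&-\tfrac1{336}(\nabla R)^2-\tfrac1{840}(\nabla_kR_{ij})^2-\tfrac1{560}R^3+\tfrac1{105}RR_{ij}R^{ij}-\tfrac1{180}R^i{}_jR^j{}_kR^k{}_i\\
&-W\big(\tfrac1{120}R^2+\tfrac1{60}R_{ij}R^{ij}+\tfrac1{30}\nabla^2R\big)+\tfrac1{12}RW^2-\tfrac16W^3-\tfrac1{12}(\nabla W)^2 .
\end{aligned}
$$
We also use the coincidence limit of the first DeWitt coefficient $\mathsf a_1(x,x')$ [19]:
$$
[\nabla_i\nabla_j\mathsf a_1]=\nabla_i\nabla_j\big(\tfrac R{20}-\tfrac W3\big)+\tfrac1{60}\nabla^2R_{ij}+\tfrac1{90}\big(R^{kl}R_{kilj}+R_{iklm}R_j{}^{klm}-2R_{ik}R^k{}_j\big).
$$

**Proposition 1.** *For $\mathcal O=(o^{ij},o_0)$,*
$$
\mathrm{Tr}(\mathcal Oe^{-tL})\sim(4\pi t)^{-d/2}\!\int\!\Big[\frac o{2t}+\big(\tfrac12oE-\tfrac16R_{ij}o^{ij}+o_0\big)+t\big(\tfrac12oe_2+\beta_{ij}o^{ij}+o_0E\big)+\dots\Big],\tag{A1}
$$
*where, for $d=3$,*
$$
\begin{aligned}
\beta_{ij}={}&\nabla_i\nabla_j\big(\tfrac R{180}+\tfrac E6\big)-\tfrac1{60}\nabla^2R_{ij}-\tfrac16ER_{ij}+\tfrac1{15}R_{ik}R^k{}_j\\
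&-\tfrac7{180}RR_{ij}-\tfrac1{60}g_{ij}(2R_{kl}R^{kl}-R^2).
\end{aligned}
$$
*Moreover, for $d=3$ and $k=0,1,2,3$, $\mathrm{res}(\mathcal OL^{k-3/2})$ is respectively $1,\frac12,-\frac14,\frac38$ times the integrated $t^k$ coefficient of the bracket in (A1).*

*Proof.* The trace equals $\int(o^{ij}[\nabla_i\nabla_{j'}\mathcal K]+o_0[\mathcal K])$, where
$$\mathcal K\sim(4\pi t)^{-d/2}e^{-\mathrm{dist}^2/4t}\sum t^k\mathsf b_k$$
is the heat kernel. Here $\mathsf b_k=\mathsf b_0\mathsf a_k$, and $\mathsf b_0$ is the square root of the Van Vleck determinant, with $[\nabla_i\mathsf b_0]=0$ and $[\nabla_i\nabla_j\mathsf b_0]=R_{ij}/6$.

Differentiating the exponential gives $g_{ij}/2t$. Symmetry of $\mathsf b_k$ gives
$$[\nabla_i\nabla_{j'}\mathsf b_k]=\tfrac12\nabla_i\nabla_j[\mathsf b_k]-[\nabla_i\nabla_j\mathsf b_k].$$
This proves (A1) with $\beta_{ij}=\frac12\nabla_i\nabla_jE-[\nabla_i\nabla_j\mathsf a_1]-\frac16ER_{ij}$. For $d=3$, substitute
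$$
R_{ikjl}=g_{ij}\Pi_{kl}+g_{kl}\Pi_{ij}-g_{il}\Pi_{kj}-g_{kj}\Pi_{il},\qquad \Pi_{ij}=R_{ij}-\tfrac14Rg_{ij}.\tag{A2}
$$
The Mellin transform gives the factors $\Gamma(\frac32)/\Gamma(\frac32-k)$. ∎

**Proposition 2.** *For $d=3$ and $S=(s^{ij},s_0)$,*
$$
[\epsilon^2]\,\mathrm{res}(L+\epsilon S)^{-1/2}=\frac12\int\Big[\frac{-2I_1+4I_2-4I_3-I_4}{48}-\frac{sR^{ij}s_{ij}}{12}+\frac E8(s^2+2s_{ij}s^{ij})+\frac{ss_0}2\Big].
$$

*Proof.* Let $\tilde g^{ij}=g^{ij}+\epsilon s^{ij}$ and $\sqrt g=e^\psi\sqrt{\tilde g}$, so that $\psi=\epsilon s/2+O(\epsilon^2)$. Conjugation by $e^{\psi/2}$ turns $L+\epsilon S$ into
$$-\tilde\nabla^2+W+\epsilon s_0+\tfrac12\tilde\nabla^2\psi+\tfrac14|\tilde\nabla\psi|^2.$$
By Proposition 1, the residue is $\frac12\int\sqrt{\tilde g}\,(\tilde R/6-W-\epsilon s_0-\frac14|\tilde\nabla\psi|^2)$. Now use
$$\sqrt{\tilde g}/\sqrt g=1-\tfrac\epsilon2s+\tfrac{\epsilon^2}8(s^2+2s_{ij}s^{ij})+\dots$$
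and the standard second variation
$$
[\epsilon^2]\int\sqrt{\tilde g}\,\tilde R=\int\big[-\tfrac14I_1+\tfrac12I_2-\tfrac12I_3+\tfrac14I_4-\tfrac12sR^{ij}s_{ij}+\tfrac18R(s^2+2s_{ij}s^{ij})\big].\qquad∎
$$

**Proposition 3.** *In flat space, through four derivatives of $u$, $\mathrm{Tr}\,e^{-T(p)-u(x)}$ is the phase-space integral of $e^{-T-u}$ times*
$$
1-\frac{T_{ij}u_{ij}}{24}+\frac{(T_{ij}u_{ij})^2-T_{ijkl}u_{ij}u_{kl}-u_{ijkl}T_{ij}T_{kl}}{1152}+\frac{T_{ij}u_{jk}T_{kl}u_{li}}{2880}+\frac{T_{ijkl}u_{ijkl}}{1920},\tag{A3}
$$
*where subscripts denote derivatives. Consequently, in (8),*
$$
c_4=\frac{m_1-2m_2+5m_3}{120},\qquad c_5=\frac{-2m_1+6m_2-15m_3}{360},\qquad c_6=\frac{m_1-5m_2+12m_3}{1440}.
$$

*Proof.* In the Dyson series, insert Fourier modes of $u$ with momenta $k_a$, $\sum k_a=0$, at times $\sigma_a\in[0,1]$. After a shift of $p$, their weight is $\exp[-\int_0^1T(p+\varpi(\sigma))d\sigma]$. Here $\varpi(\sigma)=\sum_ak_aB(\sigma-\sigma_a)$, and $B$ is the periodic extension of $\frac12-\sigma$.

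Expand to fourth order in $\varpi$ and average over the $\sigma_a$. The odd moments of $B$ vanish, $\int B^2=\frac1{12}$, and $\int B^4=\frac1{80}$. The squared autocorrelation of $B$ has integral $\frac1{720}$. Resumming the undifferentiated factors of $u$ gives (A3).

For $T=G(p^2)$, we integrate over $p$ with weight $e^{-T}$ and use the recursion for $\langle\cdot\rangle_k$. Apart from the factor $(4\pi)^{-n}$, this gives
$$
T_{ij}T_{kl}\to4(m_1+m_3)\delta_{ij}\delta_{kl}+4m_3(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),
$$
$$
T_{ijkl}\to4(m_2-m_3)(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
$$
The fourth-order part of (A3) becomes $1/1440$ times
$$
(5m_1-5m_2+12m_3)(\nabla^2u)^2+(2m_1-10m_2+24m_3)u_{ij}u_{ij}+(9m_2-5m_1-24m_3)\nabla^4u .
$$
Finally, with weight $e^{-u}$,
$$\nabla^4u\simeq|\nabla u|^2\nabla^2u-(\nabla^2u)^2,\qquad u_{ij}u_{ij}\simeq(\nabla^2u)^2-\tfrac32|\nabla u|^2\nabla^2u+\tfrac12|\nabla u|^4.\qquad∎$$

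**Proposition 4.** *In the notation of Section 2, $\frac38e_3+\mathcal A_1+\dots+\mathcal A_4\simeq\mathcal A$.*

*Proof.* Insert (5) with $W=R/6-E$. We use (A2) and the identities
$$
\nabla^i\phi_{ij}=\nabla_j\theta+R_{jk}v^k,\qquad v^k\nabla_i\phi_{jk}=v^k\nabla_k\phi_{ij}+M_{ij},\qquad\tfrac12\nabla^2b=\chi+v\!\cdot\!\nabla\theta+R(v,v).
$$

*Terms containing $E$.* These are
$$
\begin{aligned}
\mathcal A_1&:\ \tfrac38bE^2+E\big[-\tfrac7{24}\nabla^2b-\tfrac43\nabla\!\cdot\!(\theta v)+\tfrac14\theta^2+3\chi+\tfrac56R(v,v)-5\eta+\tfrac14b^2\big],\\
\mathcal A_2&:\ E\big[\tfrac83\nabla\!\cdot\!(\theta v)-\tfrac43\theta^2-\tfrac83\chi+4\eta-\tfrac14b^2\big].
\end{aligned}
$$
Their sum, with $\frac38e_3$, is the first line of (7). We sort the other terms by their degree in $\phi$. In each degree, $I_1,\dots,I_5$ denote the parts of that degree.

*Degree 2.* Let $Y_1,\dots,Y_{10}$ be
$$
(\nabla\theta)^2,\ R(v,\nabla\theta),\ R^{ij}\phi_{ik}\phi^k{}_j,\ R\theta^2,\ R\chi,\ Rv\!\cdot\!\nabla\theta,\ |R_{ij}v^j|^2,\ R\,R(v,v),\ bR_{ij}R^{ij},\ bR^2 .
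$$
Then $I_4=64Y_1$, $I_3=64(Y_1+Y_2)$ and $I_5=64(Y_1+2Y_2+Y_7)$. Commuting derivatives gives
$$
I_2\simeq I_5+64(R_{ikjl}\phi^{ij}\phi^{kl}-Y_3),\qquad I_1=I_2+32R_{iklm}R_j{}^{klm}v^iv^j .
$$
The Bianchi identity gives $\theta R^{ij}\phi_{ij}\simeq-Y_2+\frac12(Y_4+Y_6)$. The coefficients, in units of $1/5040$, are as follows.

| | $Y_1$ | $Y_2$ | $Y_3$ | $Y_4$ | $Y_5$ | $Y_6$ | $Y_7$ | $Y_8$ | $Y_9$ | $Y_{10}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\mathcal A_1$ | 2520 | −168 | −5208 | 868 | 910 | 1778 | 3528 | −1806 | −1785 | 903 |
| $\mathcal A_2$ | −1440 | 1536 | 4416 | −736 | −736 | −1472 | −3456 | 2496 | 2496 | −1248 |

*Degree 3.* Integration by parts gives
$$
\theta v\!\cdot\!\nabla\theta\simeq-\tfrac12\theta^3,\qquad v\!\cdot\!\nabla\chi\simeq-\theta\chi,\qquad bR^{ij}\phi_{ij}\simeq\tfrac12Rb\theta-2R(v,w)+R\eta,
$$
$$
\mu:=\phi^{ij}M_{ij}\simeq\theta R(v,v)-4R(v,w)+\tfrac32R\eta,
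$$
$$
\phi^i{}_j\phi^j{}_k\phi^k{}_i\simeq-\tfrac12\theta^3+\tfrac32\theta\chi+3R(v,w)-\tfrac32R\eta .
$$
We find $I_5\simeq32[\theta^3-2\theta R(v,v)]$ and
$$
I_1\simeq I_5-128\mu,\qquad I_2\simeq I_5+64[R(v,w)-\mu],
$$
$$
I_3\simeq I_5+32[\theta R(v,v)+R(v,w)-\theta\chi],\qquad I_4\simeq I_5-64\theta\chi .
$$
The coefficients, in units of $1/315$, are as follows.

| | $\theta^3$ | $\theta\chi$ | $\theta R(v,v)$ | $R(v,w)$ | $R\eta$ |
|---|---|---|---|---|---|
| $\mathcal A_1$ | 315 | −630 | −630 | 420 | 0 |
| $\mathcal A_2$ | −150 | 396 | 252 | 24 | −96 |
| $\mathcal A_3$ | −504 | 2016 | 504 | 1680 | −1008 |
| $\mathcal A_4$ | 288 | −1728 | 0 | −2304 | 1152 |

*Degree 4.* Here
$$(I_1,\dots,I_5)=16\,(2b\chi+w^2,\ b\chi+2w^2-2\theta\eta,\ -\theta\eta,\ w^2,\ b\theta^2).$$
The $Rb^2$ terms cancel within $\mathcal A_1$ and within $\mathcal A_2$. The coefficients, in units of $1/630$, are as follows.

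| | $b\theta^2$ | $\theta\eta$ | $b\chi$ | $w^2$ | $bR(v,v)$ |
|---|---|---|---|---|---|
| $\mathcal A_1$ | 0 | 0 | 0 | 1260 | 0 |
| $\mathcal A_2$ | 121 | 512 | 32 | −551 | −70 |
| $\mathcal A_3$ | 336 | −2352 | 1428 | −2352 | 252 |
| $\mathcal A_4$ | −720 | 1152 | −1440 | 2304 | 0 |

We then eliminate $b\chi\simeq b\theta^2+2\theta\eta-2w^2-bR(v,v)$.

*Degrees 5 and 6.* The remaining terms are
$$
\mathcal A_3:\ \tfrac1{60}(64b^2\theta-56b\eta)+\tfrac16b^3,\qquad \mathcal A_4:\ \tfrac1{105}(-114b^2\theta+48b\eta)-\tfrac9{70}b^3,
$$
and $b\eta\simeq-\frac14b^2\theta$. Adding all contributions gives (7). ∎
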